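# Nested Artin approximation for elementary power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nested Artin approximation holds for algebraic power series and fails for convergent ones. We prove that it holds, for linear and non-linear equations, in the Weierstrass system generated by the exponential function. In particular, Grothendieck's injectivity conjecture is true for morphisms given by elementary functions, with no rank hypothesis. For both elementary and algebraic series, we also determine exactly which patterns of constraints, nested or not, admit approximation.

## 1. Introduction

Let $x=(x_1,\dots,x_n)$. Suppose a system $F(x,y)=0$ has a formal solution $\hat y(x)$ whose $i$-th component involves only the variables $x_{J_i}$, where $J_i\subset\{1,\dots,n\}$. Artin [Ar] asked whether $\hat y$ can be approximated by convergent or algebraic solutions obeying the same constraints. The constraints are *nested* if the sets $J_i$ form a chain.

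### Known results

**Algebraic equations.** Castro-Jiménez, Popescu and Rond [CPR, Theorem 3.1] give an elementary proof of nested approximation for linear systems with algebraic coefficients. The case of one nest is in [BM]. Popescu [Po] proved nested approximation for all algebraic systems. Later developments include a strong version [KP] and an application to rooted trees of map-germs [Ke]. For arbitrary constraints, approximation fails [Be].

**Convergent equations.** Nested approximation fails even for linear systems. Gabrielov's counterexample [Ga1] is built on Osgood's map $(y_1,y_1y_2,y_1e^{y_2})$. The positive results need extra hypotheses, such as:

- a rank condition [Ga2];
- extendability of all approximate solutions [Gr, GP];
- dependence of the constrained unknowns on a single variable [DL].

**General families of rings.** It is shown in [CPR] that linear nested approximation is equivalent to Grothendieck's property that injective morphisms stay injective after completion. To my knowledge, no family of real or complex convergent series other than the algebraic series was known to have these properties. See [Ro] for a survey.

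### New results

A *Weierstrass system* over a field $k$ assigns to each finite tuple of variables a ring $k[x]\subset W(x)\subset k[[x]]$, compatibly with renaming and permuting variables, such that:

1. $W(x,y)\cap k[[x]]=W(x)$.
2. If $f\in W(x)$ and $f(0)\ne0$, then $1/f\in W(x)$.
3. If $f,g\in W(x,t)$ and $f(0,t)$ has finite order $d$, then $g=qf+\sum_{i<d}r_it^i$ with $q\in W(x,t)$ and $r_i\in W(x)$.

Formal Weierstrass division is unique, so an intersection of Weierstrass systems is again one.

**Definition.** The system $\mathcal E$ of *elementary power series* is the smallest Weierstrass system over $\mathbb C$ containing $e^t$. The real elementary series are the elements of $\mathcal E$ with real coefficients.

Elementary series converge, because convergent series form a Weierstrass system. The class contains the algebraic series and is closed under composition and implicit functions. It therefore contains $\log(1+t)$, $(1+t)^\alpha$, the trigonometric functions, $\arctan t$ and Lambert's function.

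For a set $\mathcal J$ of subsets of $\{1,\dots,n\}$, put $\mathcal J_p=\{J\in\mathcal J:p\in J\}$. Call $\mathcal J$ a *forest* if any two of the sets $\mathcal J_p$ are disjoint or comparable under inclusion. Every chain is a forest. So is $\{\{1\},\{1,2\},\{1,3\},\{1,3,4\},\{5\}\}$.

We consider two cases:

- **(E)** $W$ is the system of elementary series over $k=\mathbb R$ or $\mathbb C$.
- **(A)** $W$ is the system of algebraic series over an arbitrary field $k$.

**Theorem 1.** *In either case, the following conditions on $\mathcal J$ are equivalent.*

*(a) $\mathcal J$ is a forest.*

*(b) Let $F\in W(x,y)^r$ and $J_1,\dots,J_m\in\mathcal J$. Let $\hat y_i\in k[[x_{J_i}]]$ satisfy $\hat y(0)=0$ and $F(x,\hat y)=0$. Then for every $c$ there are $\tilde y_i\in W(x_{J_i})$ with $F(x,\tilde y)=0$ and $\tilde y\equiv\hat y \bmod (x)^c$.*

*(c) For all $J_1,\dots,J_m\in\mathcal J$, every linear system $Ty=b$ over $k[x]$ that is solvable in $\prod k[[x_{J_i}]]$ is solvable in $\prod W(x_{J_i})$.*

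For equations polynomial in $y$, a translation removes the condition $\hat y(0)=0$. Thus [CPR, Theorem 3.1] and Popescu's nested theorem over a field are the case (A) with $\mathcal J$ a chain. The main new assertion is case (E), which is new even for linear systems with one nest. The classification of constraint patterns is a further addition in both cases.

**Corollary 2.** *Let $\varphi_1,\dots,\varphi_n,q_1,\dots,q_s\in\mathcal E(y)$ vanish at $0$. The kernel of*
$$\hat\varphi:\mathbb C[[x]]\to\mathbb C[[y]]/(q),\qquad x_i\mapsto\varphi_i,$$
*is generated by elementary series. Every elementary series in the image of $\hat\varphi$ is the image of an elementary series. In particular, for any ideal $I$, if $\varphi$ defines an injection $\mathbb C\{x\}/I\to\mathbb C\{y\}/(q)$, then its completion is injective.*

Section 6 gives two limits to these results. Adjoining one primitive of an elementary series can destroy convergent nested approximation. Also, linear nested approximation does not imply non-linear nested approximation for general families.

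### Method

A *formal algebra* is a nonzero quotient $C$ of some $k[[x]]$. Put
$$W_C(y)=\{g(a,y):\ s\ge0,\ g\in W(z_1,\dots,z_s,y),\ a\in\mathfrak m_C^s\}\subset C[[y]].$$

**Theorem 3.** *In cases (E) and (A), $W_{k[[x]]}(y)$ is an excellent Henselian regular local ring with completion $k[[x,y]]$.*

In case (A) this is known, and its use for nested approximation is an idea of Kurke (see [CPR]). In case (E) the difficulty is to show that the ring is Noetherian. We do this with Ax's method of differential forms [Ax].

## 2. Preliminaries

We use the following published results.

**(W)** [DL, §1]. For the systems considered here, $W(x)$ is a Noetherian regular local ring with completion $k[[x]]$. The system is closed under composition, partial derivatives, implicit functions, and taking coefficients with respect to some of the variables.

**(P)** [Po]. Let $A$ be an excellent Henselian local ring. Every solution in $\hat A$ of a finite polynomial system over $A$ is a limit of solutions in $A$.

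**(J)** [Ma, Theorems 99–102]. Let $\operatorname{char}k=0$. Let $k[z]\subset A\subset k[[z_1,\dots,z_s]]$ be a regular local ring with completion $k[[z]]$, stable under all $\partial/\partial z_l$. Then $A$ is excellent. For every prime $Q$, with residue field $\kappa(Q)$, the gradient map $\kappa(Q)\otimes Q/Q^2\to\kappa(Q)^s$ is injective.

**(R)** [Ros, Proposition 4]. Let $E\subset L$ be fields of characteristic zero, and let $c_j\in E$ be linearly independent over $\mathbb Q$. If $\sum c_j\,dw_j/w_j=dv$ in $\Omega_{L/E}$, then $v$ and all $w_j$ are algebraic over $E$.

**(Ax)** [Ax, Theorem 3]. Let $L$ carry a set of derivations with common field of constants $\mathbb C$. Suppose $u_1,\dots,u_r\in L$ are $\mathbb Q$-linearly independent modulo $\mathbb C$, and $\partial w_j/w_j=\partial u_j$ for each of these derivations. Then $\operatorname{trdeg}_{\mathbb C}\mathbb C(u,w)\ge r$.

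The ring $W_C(y)$ is local, contains $C[y]$, and is dominated by $C[[y]]$. These rings satisfy the implicit function theorem in the $y$-variables: solve in $W$ with the $z_l$ as parameters, then substitute $z=a$. In particular they are Henselian.

**Lemma 4.** *The ring $B=W_C(y)$ is flat over $C$, and $B/IB=W_{C/I}(y)$ for every proper ideal $I\subset C$.*

*Proof.* Let $g=\sum g_\beta(z)y^\beta\in W(z,y)^r$. The submodule of $W(z,y)^r$ generated by the $g_\beta$ is closed, by Krull's theorem, so it contains $g$. Substituting $z=a$, we see that every $f\in B^r$ is a $B$-linear combination of finitely many of its coefficients $f_\beta\in C^r$.

If $f$ is a linear relation among $r$ elements of $C$, then so is each $f_\beta$. This proves flatness, by the equational criterion. The case $r=1$ shows that the surjection $B\to W_{C/I}(y)$ has kernel $IB$. ∎

## 3. Exponential differential forms

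In this section $k=\mathbb C$, and all derivations are $\mathbb C$-linear.

Let $D$ be a *formal domain*, that is, a formal algebra which is a domain. Let $L$ be an algebraic closure of its fraction field, and $D^+$ the integral closure of $D$ in $L$. The finite $D$-subalgebras of $D^+$ are formal domains. Let $\mathfrak m_D^+$ be the union of their maximal ideals. Any formal series can be evaluated at a tuple from $\mathfrak m_D^+$.

Choose parameters $t$, so that $D$ is finite over its subring $\mathbb C[[t]]$. The derivations $\partial_{t_j}$ extend uniquely to $L$. They commute, and their common constants are $\mathbb C$. Each $\partial=\partial_{t_j}$ satisfies the chain rule
$$\partial\big(g(b)\big)=\sum_l\frac{\partial g}{\partial z_l}(b)\,\partial b_l\qquad(g\in\mathbb C[[z]],\ b_l\in\mathfrak m_D^+).\tag{1}$$
Indeed, $\partial$ maps $D'=D[b]$ into a finite $D'$-module $M\subset L$, and maps $\mathfrak m_{D'}^{c+1}$ into $\mathfrak m_{D'}^cM$. So (1) follows from the polynomial case and Krull's theorem.

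Let $\Omega=\Omega_{L/\mathbb C}$ be the space of ordinary Kähler differentials, with no continuity imposed. Its linear forms are the derivations of $L$. For a subfield $\mathbb C\subset E\subset L$, let $\Omega(E)$ be the $L$-span of $dE$. In characteristic zero, $\Omega(E)\cong L\otimes_E\Omega_{E/\mathbb C}$, and its dimension is $\operatorname{trdeg}_{\mathbb C}E$.

For $u\in\mathfrak m_D^+$ put
$$\omega(u)=\frac{d(e^u)}{e^u}-du\in\Omega .$$
The map $\omega$ is $\mathbb Q$-linear. For a $\mathbb Q$-subspace $U\subset\mathfrak m_D^+$, let $\Gamma(U)$ be the $L$-span of $\omega(U)$.

### 3.1. The chain rule for elementary series

**Lemma 5.** *For $g\in\mathcal E(z)$ and $b_l\in\mathfrak m_D^+$,*
$$d\big(g(b)\big)-\sum_l\frac{\partial g}{\partial z_l}(b)\,db_l\in\Gamma(\mathfrak m_D^+).$$

*Proof.* Fix a derivation $\delta$ of $L$ that kills $\Gamma(\mathfrak m_D^+)$. By duality, it suffices to show that $\delta$ kills the displayed form. For $g\in\mathbb C[[z]]$ define
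$$j_bg=\sum_\alpha\frac{(\partial^\alpha g)(b)}{\alpha!}Z^\alpha\in L[[Z]],\qquad \nabla_bg=\Big(\delta-\sum_l\delta(b_l)\frac{\partial}{\partial Z_l}\Big)j_bg,$$
where $\delta$ acts on coefficients. The constant term of $\nabla_bg$ is the value of $\delta$ on our form. The map $j_b$ is a ring homomorphism, and
$$\nabla_b(fg)=j_bf\,\nabla_bg+j_bg\,\nabla_bf.$$

Let $G(z)$ be the set of $g$ with $\nabla_bg=0$ for all tuples $b$ from $\mathfrak m_D^+$. These sets are rings containing the polynomials, and they satisfy axioms 1 and 2. They contain the exponential, because $\delta e^u=e^u\delta u$. Once we verify axiom 3, minimality gives $\mathcal E\subset G$, which proves the lemma.

Let $f,g\in G(z,t)$, where now $t$ is one variable and $f(0,t)$ has order $d$. Divide formally: $g=qf+\sum_{i<d}r_i(z)t^i$. Fix $b$, and put $\rho(Z,t)=\sum_{i<d}(\nabla_br_i)\,t^i$. For every $\tau\in\mathfrak m_D^+$, applying $\nabla_{(b,\tau)}$ gives
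$$0=j_{(b,\tau)}f\cdot\nabla_{(b,\tau)}q+\rho(Z,\tau+T)\quad\text{in }L[[Z,T]].\tag{2}$$

Write $f$ as a formal unit times a distinguished polynomial $p(z,t)$ of degree $d$. Then $(j_{(b,\tau)}f)(0,T)$ is a unit times $p(b,\tau+T)$. In particular it is nonzero.

Suppose $\rho\neq0$, and let $\rho_0$ be its lowest homogeneous part in $Z$. Every root $\tau$ of $p(b,t)$ lies in $\mathfrak m_D^+$. If $\tau$ has multiplicity $\mu$, comparing lowest parts in $Z$ in (2) shows that $(t-\tau)^\mu$ divides $\rho_0$. Hence $p(b,t)$ divides $\rho_0$. This is impossible, since $\deg_t\rho_0<d$.

So $\rho=0$, and (2) gives $\nabla_{(b,\tau)}q=0$ for all $\tau$. Since $b$ was arbitrary, $q$ and the $r_i$ belong to $G$. ∎

### 3.2. Constant coefficients

The next lemma is Ax's argument, in the form we need. A derivation $\partial$ of $L$ acts on $\Omega$ by the Lie derivative $\mathcal L_\partial(f\,dg)=\partial f\,dg+f\,d(\partial g)$.

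**Lemma 6.** *Let $U\subset\mathfrak m_D^+$ be a $\mathbb Q$-subspace. Let $\Delta$ be a set of derivations of $L$ that kill $\Gamma(U)$, with common field of constants $L_0$. Let $E$ be an algebraically closed field with $L_0\subset E\subset L$. Let $N\subset\Omega(E)$ be an $L$-subspace stable under $\mathcal L_\partial$ for all $\partial\in\Delta$.*

*Then $N\cap\Gamma(U)$ is spanned by forms $\sum c_j\omega(u_j)$ in which $u_j\in U$, the $c_j\in L_0$ are linearly independent over $\mathbb Q$, and*
$$e^{u_j}\in E,\qquad \sum c_ju_j\in E.$$

*Proof.* For $u\in U$ and $\partial\in\Delta$ we have $\mathcal L_\partial\,\omega(u)=d(\partial e^u/e^u-\partial u)=0$. So for $u_1,\dots,u_r\in U$, the space
$$V=\Big\{\lambda\in L^r:\sum\lambda_j\omega(u_j)\in N\Big\}$$
is stable under $\Delta$ acting on coordinates.

Take the reduced echelon basis of $V$. The derivative of a basis vector lies in $V$ and vanishes at all pivot positions, so it is zero. Thus $N\cap\Gamma(U)$ is spanned by forms $\sum c_j\omega(u_j)$ with $c_j\in L_0$.

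Since $\omega$ is $\mathbb Q$-linear, we can rewrite each such form so that the $c_j$ are independent over $\mathbb Q$. Its image in $\Omega_{L/E}$ is zero, and equals $\sum c_j\,d(e^{u_j})/e^{u_j}-d(\sum c_ju_j)$. Now apply (R). ∎

### 3.3. Strong subspaces

Put $E_U=\mathbb C(U,e^U)$. Call a finite-dimensional $\mathbb Q$-subspace $U\subset\mathfrak m_D^+$ *strong* if
$$\Gamma(\mathfrak m_D^+)\cap\Omega(E_U)=\Gamma(U).$$
The following lemma adapts the predimension argument for exponential fields; compare Kirby [Ki].

**Lemma 7.** *Every finite subset of $\mathfrak m_D^+$ lies in a strong subspace.*

*Proof.* By (Ax) and (1), the integer $\operatorname{trdeg}_{\mathbb C}E_U-\dim_{\mathbb Q}U$ is nonnegative. Choose $U$ minimizing it among finite-dimensional subspaces containing the given set. We prove that
$$\Gamma(U')\cap\Omega(E_U)=\Gamma(U)$$
for all finite-dimensional $U'\supset U$, by induction on $r=\dim U'/U$.

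Consider the map $\Gamma(U')/\Gamma(U)\to\Omega(E_{U'})/\Omega(E_U)$. Its source has dimension at most $r$. By the choice of $U$, its target has dimension at least $r$. If the map is surjective, it is therefore injective, and we are done.

Otherwise, some derivation $\partial$ kills $\Gamma(U')+\Omega(E_U)$ but not $\Omega(E_{U'})$. Its kernel $E$ is algebraically closed and contains $E_U$. For $u\in U'$, we have $u\in E$ if and only if $e^u\in E$. So $U''=U'\cap E$ satisfies $U\subset U''\subsetneq U'$.

Lemma 6, with $\Delta=\{\partial\}$ and $N=\Omega(E)$, gives $\Gamma(U')\cap\Omega(E)\subset\Gamma(U'')$. Hence
$$\Gamma(U')\cap\Omega(E_U)\subset\Gamma(U'')\cap\Omega(E_U)=\Gamma(U)$$
by induction. The reverse inclusion is clear. ∎

### 3.4. Descent

Let $C\subset D$ be an inclusion of formal domains. We allow $\dim C>\dim D$, as in Osgood's example. Let $F\subset L$ be the algebraic closure of $\operatorname{Frac}C$, so that $\mathfrak m_C^+\subset\mathfrak m_D^+$.

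Choose parameters $x$ of $C$, with their derivations $\partial_{x_i}$ on $F$. Let $N_C\subset\Omega(F)$ be the $L$-span of the forms
$$\gamma(f)=df-\sum_i(\partial_{x_i}f)\,dx_i,\qquad f\in F.$$
Any extension of $\partial_{x_i}$ to $L$ kills $N_C$. So for $\lambda_l\in L$ and $f_l\in F$,
$$\sum_l\lambda_l\,df_l\in N_C\iff\sum_l\lambda_l\,\partial_{x_i}f_l=0\ \text{ for all }i.\tag{3}$$

**Lemma 8.** $N_C\cap\Gamma(\mathfrak m_D^+)\subset\Gamma(\mathfrak m_C^+)$.

*Proof.* Let $\partial=\partial_{t_j}$ be one of the derivations attached to $D$. By (1), we have $\partial=\sum_i(\partial x_i)\,\partial_{x_i}$ on $\mathbb C[[x]]$, and hence on $F$. Since the $\partial_{x_i}$ commute, expanding gives
$$\mathcal L_\partial\,\gamma(f)=\sum_i(\partial x_i)\,\gamma(\partial_{x_i}f).$$
So Lemma 6 applies with $\Delta=\{\partial_{t_j}\}_j$, $L_0=\mathbb C$, $E=F$ and $N=N_C$.

It therefore suffices to treat a form $\sum c_j\omega(u_j)\in N_C$ in which the $c_j\in\mathbb C$ are independent over $\mathbb Q$, and $w_j=e^{u_j}$ and $v=\sum c_ju_j$ lie in $F$. By (3),
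$$\sum_jc_j\frac{\partial w_j}{w_j}=\partial v\tag{4}$$
for every $F$-linear combination $\partial$ of the $\partial_{x_i}$.

Choose a normal formal domain $C'\subset C^+$, finite over $C$, whose fraction field contains $v$ and the $w_j$. Write $C'=\mathbb C[[z]]/I$, and let $\mathfrak p$ be a height-one prime of $C'$. Since $C'_{\mathfrak p}$ is regular, the corresponding localization of $\mathbb C[[z]]$ has regular parameters $g_1,\dots,g_h,\pi$ such that the $g_i$ generate $I$ there.

By (J), some combination of the $\partial/\partial z_l$, with coefficients in this localization, kills the $g_i$ and sends $\pi$ to $1$. It induces a derivation $\partial$ of the discrete valuation ring $C'_{\mathfrak p}$ with $\partial\pi=1$. By the chain rule, $\partial=\sum(\partial x_i)\partial_{x_i}$ on $\mathbb C[[x]]$, and hence on $\operatorname{Frac}C'$. So (4) holds for $\partial$.

Modulo $C'_{\mathfrak p}$, the left side of (4) is $\pi^{-1}\sum c_j\operatorname{ord}_{\mathfrak p}w_j$. The right side is either regular or has a pole of order at least two. Hence $\sum c_j\operatorname{ord}_{\mathfrak p}w_j=0$, and so $\operatorname{ord}_{\mathfrak p}w_j=0$ for every $j$.

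This holds for all $\mathfrak p$, so $w_j\in C'$ by normality. Since $w_j\in1+\mathfrak m_D^+$, we get $w_j\in1+\mathfrak m_{C'}$. Therefore $u_j=\log w_j\in\mathfrak m_C^+$. ∎

## 4. Proof of Theorem 3

**Lemma 9.** *Let $C$ be a formal domain over $\mathbb C$ with fraction field $K$. Suppose that $a_1,\dots,a_s\in\mathfrak m_C$ form a basis of a strong subspace $U\subset\mathfrak m_C^+$. Put*
$$S=C[[y]],\qquad R=\{g(a,y):g\in\mathcal E(z,y)\}.$$
*Then $K\otimes_CS$ is flat over $R$.*

*Proof.* The ring $R$ is Noetherian. Let $P$ be a prime of $S$ with $P\cap C=0$, and put $Q=P\cap R$. We must show that $R_Q\to S_P$ is flat.

Put $D=S/P\supset C$ and use the notation of §3. Since $\Omega(F)=L\otimes_F\Omega_{F/\mathbb C}$, strongness of $U$ gives
$$\Gamma(\mathfrak m_C^+)\cap\Omega(E_U)=\Gamma(U)\quad\text{in }\Omega_{L/\mathbb C}.\tag{5}$$

*Claim: the map $L\otimes Q/Q^2\to L\otimes P/P^2$ is injective.*

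Let $\bar y$ be the image of $y$ in $D$. Put $b=(a,\bar y)$ and $\tilde Q=\{q\in\mathcal E(z,y):q(b)=0\}$. Let $\xi=\sum_h\lambda_h\otimes q_h(a,y)$ lie in the kernel, with $q_h\in\tilde Q$. Set
$$\nu_l=\sum_h\lambda_h\frac{\partial q_h}{\partial z_l}(b),\qquad\mu_j=\sum_h\lambda_h\frac{\partial q_h}{\partial y_j}(b),\qquad\theta=\sum_l\nu_l\,da_l .$$

Every derivation of $S$ induces a linear form on $L\otimes P/P^2$. Using $\partial/\partial y_j$, we get $\mu_j=0$.

Next choose $0\ne c\in C$ with $c\,\partial_{x_i}(C)\subset C$, and let $c\,\partial_{x_i}$ act on $S$ through coefficients. By (1), this gives $\sum_l\nu_l\,\partial_{x_i}a_l=0$. Hence $\theta\in N_C$, by (3).

Since $q_h(b)=0$ and $\mu=0$, Lemma 5 gives $\theta\in\Gamma(\mathfrak m_D^+)$. Lemma 8 then gives $\theta\in\Gamma(\mathfrak m_C^+)$, and (5) gives $\theta\in\Gamma(U)$.

Let $I=\{g\in\mathcal E(z):g(a)=0\}$. Suppose $v\in L^s$ is orthogonal to $(\operatorname{grad}g)(a)$ for all $g\in I$. Then
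$$g(a)\mapsto\sum_lv_l\frac{\partial g}{\partial z_l}(a)\qquad(g\in\mathcal E(z))$$
is a well-defined derivation from a subring of $L$ to $L$. It extends to $L$. It sends $a_l$ to $v_l$ and $e^{a_l}$ to $e^{a_l}v_l$, so it kills $\Gamma(U)$. It therefore kills $\theta$, which means that $\sum\nu_lv_l=0$.

Consequently $(\nu,\mu)=(\nu,0)$ is an $L$-combination of gradients at $b$ of elements of $I$. By (J), the element $\sum\lambda_h\otimes q_h$ of $L\otimes\tilde Q/\tilde Q^2$ is an $L$-combination of classes of elements of $I$. These elements vanish in $R$, so $\xi=0$. This proves the claim.

The ring $K\otimes_CS=K\otimes_{\mathbb C[[x]]}\mathbb C[[x,y]]$ is finite étale over a localization of $\mathbb C[[x,y]]$. So $S_P$ is regular.

By the claim, a minimal set of generators of $QR_Q$ is part of a regular system of parameters of $S_P$. Their initial forms are algebraically independent over $\kappa(P)$ in $\operatorname{gr}S_P$, and hence over $\kappa(Q)$ in $\operatorname{gr}R_Q$. So $R_Q$ is regular. The Koszul complex on these generators gives $\operatorname{Tor}_1^{R_Q}(\kappa(Q),S_P)=0$. The local criterion of flatness completes the proof. ∎

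**Lemma 10.** *Let $C$ be any formal domain over $\mathbb C$, with fraction field $K$. Then $K\otimes_CC[[y]]$ is flat over $B=\mathcal E_C(y)$.*

*Proof.* Put $S=C[[y]]$. Let $\sigma\in(K\otimes_CS)^r$ be a linear relation among $f_1,\dots,f_r\in B$. We must express $\sigma$ as a $(K\otimes_CS)$-combination of relations with entries in $B$.

By Lemma 7, some strong subspace contains the finitely many elements of $\mathfrak m_C$ used to write the $f_i$. Let $a$ be a basis of it. Put $C'=C[a]$ and $K'=\operatorname{Frac}C'$. Let $R\subset C'[[y]]$ be the ring of Lemma 9 for $C'$ and $a$. Then $f_i\in R$, and $K'\otimes_CS=K'\otimes_{C'}C'[[y]]$ is flat over $R$. So $\sigma$ is a $(K'\otimes_CS)$-combination of relations with entries in $R$.

Each $a_l$ is a root of a monic polynomial whose lower coefficients lie in $\mathfrak m_C$. Divide $g\in\mathcal E(z,y)$ successively by the generic monic polynomials in the $z_l$ of these degrees, and then substitute. This expresses $g(a,y)$ as a polynomial in $a$ with coefficients in $B$. Hence $R\subset K'\otimes_CB$.

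Expand in a $K$-basis of $K'$ and clear denominators. This shows that each relation with entries in $R$ is a $K'$-combination of relations with entries in $B$. Thus $\sigma$ is a $(K'\otimes_CS)$-combination of relations with entries in $B$. Applying a $K$-linear retraction $K'\to K$ finishes the proof. ∎

**Proof of Theorem 3.** Put $C=k[[x]]$, $B=W_C(y)$ and $S=C[[y]]$. We know that $B$ is local and Henselian.

*Case (A).* The ring $W(z,y)$ is the Henselization of $k[z,y]_{(z,y)}$. So $B$ is contained in the Henselization of $C[y]_{(x,y)}$ inside $S$. Being Henselian, $B$ equals it (compare [CPR, Lemma 3.2]). The Henselization of an excellent regular local ring is excellent and regular, with the same completion.

*Case (E).* We first show that $S$ is flat over $B$, starting with $k=\mathbb C$. Call a $B$-module $M$ *good* if $\operatorname{Tor}_i^B(M,S)=0$ for all $i>0$. Suppose that some module is not good. Choose an ideal $I\subset C$ maximal among those that annihilate a module which is not good, and let $M$ be such a module.

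If $ab\in I$ with $a,b\notin I$, then $aM$ and $M/aM$ are good, and so $M$ is good. Hence $I$ is prime. Put $K=\operatorname{Frac}(C/I)$.

The kernel and cokernel of $M\to K\otimes_CM$ are filtered unions of modules annihilated by ideals strictly larger than $I$. So they are good. Since $B$ and $S$ are flat over $C$, we have $\operatorname{Tor}_i^B(K\otimes_CB,S)=\operatorname{Tor}_i^C(K,S)=0$ for $i>0$. Therefore
$$\operatorname{Tor}_i^B(K\otimes_CM,S)=\operatorname{Tor}_i^{K\otimes_CB}(K\otimes_CM,\,K\otimes_CS).$$
The right side vanishes for $i>0$, by Lemma 4 and by Lemma 10 applied to $C/I$. Thus $K\otimes_CM$ is good. The long exact sequences now show that $M$ is good, a contradiction. So $S$ is flat over $B$.

For $k=\mathbb R$, note that $\mathcal E$ is stable under complex conjugation, by minimality. Splitting $g$ and $a$ into real and imaginary parts gives $B\otimes_{\mathbb R}\mathbb C=\mathcal E_{\mathbb C[[x]]}(y)$. So flatness descends from the complex case.

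The map $B\to S$ is local, hence faithfully flat. Thus $\mathfrak aS\cap B=\mathfrak a$ for every ideal $\mathfrak a\subset B$, and $B$ is Noetherian. Taking $\mathfrak a=(x,y)^c$ shows that the maximal ideal of $B$ is $(x,y)B$ and that $\hat B=S$. So $B$ is regular. By the chain rule, $B$ is stable under all $\partial/\partial x_i$ and $\partial/\partial y_j$. It is therefore excellent, by (J). ∎

## 5. Proof of Theorem 1 and Corollary 2

**Lemma 11.** *Let $(F_\alpha)$ be any family in $W_{k[[x]]}(y,v)$. Let $\hat v$ be a tuple in $(x,y)k[[x,y]]$ with $F_\alpha(x,y,\hat v)=0$ for all $\alpha$. Then for every $c\ge2$ there is a solution $\tilde v$ with entries in $W_{k[[x]]}(y)$ and $\tilde v\equiv\hat v\bmod(x,y)^c$.*

*Proof.* Apply Theorem 3 to $B'=W_{k[[x]]}(y,v)$. As $B'$ is Noetherian, we may assume that the family is finite. In $k[[x,y,v]]$, write $F_\alpha=\sum_i\hat h_{\alpha i}\hat g_i$ with $\hat g_i=v_i-\hat v_i$.

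By (P), there are $h_{\alpha i},g_i\in B'$ with $F_\alpha=\sum_ih_{\alpha i}g_i$ and $g_i\equiv\hat g_i\bmod(x,y,v)^c$. Then $g(0)=0$, and $(\partial g/\partial v)(0)$ is the identity matrix. The implicit function theorem gives $\tilde v$, with entries in the maximal ideal of $W_{k[[x]]}(y)$, such that $g(x,y,\tilde v)=0$.

Thus $F_\alpha(x,y,\tilde v)=0$, and $\tilde v-\hat v=\hat g(x,y,\tilde v)\equiv0\bmod(x,y)^c$. ∎

**(a) ⇒ (b).** Assume $c\ge2$. We use induction on the cardinality of $\bigcup\mathcal J$. If it is zero, then $\hat y=0$ and there is nothing to prove.

Otherwise choose $p$ with $\mathcal J_p$ nonempty and minimal. Each $\mathcal J_q$ contains $\mathcal J_p$ or is disjoint from it. So all members of $\mathcal J_p$ have the same elements, that is, $\mathcal J_p=\{J\}$.

Write $x=(x',x_p,w)$ with $x'=x_{J\setminus\{p\}}$. Write $y=(u,v)$, where $v$ consists of the unknowns with $J_i=J$. Then $\hat u$ does not involve $x_p$, and $\hat v$ does not involve $w$. Expand
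$$F(x,\hat u,v)=\sum_\alpha F_\alpha(x',x_p,v)\,w^\alpha .$$

We claim that $F_\alpha\in W_{k[[x']]}(x_p,v)$. Write $\hat u=u_0(x')+\varepsilon$, where the entries of $\varepsilon$ lie in $(w)k[[x',w]]$. Expand $F(x,z+e,v)$ in the variables $w$ and $e$; its coefficients lie in $W(x',x_p,z,v)$. Now substitute $z=u_0$ and $e=\varepsilon$. Each $F_\alpha$ becomes a finite $k[[x']]$-combination of these coefficients evaluated at $z=u_0$. This proves the claim.

Since $\hat v$ does not involve $w$, we have $F_\alpha(x',x_p,\hat v)=0$ for all $\alpha$. Lemma 11 gives a solution $g(a(x'),x_p)\equiv\hat v\bmod(x)^c$, where $g$ has entries in $W(z,x_p)$, $g(0)=0$ and $a(0)=0$. Thus $(\hat u,a)$ is a formal solution of
$$F\big(x,u,g(z,x_p)\big)=0,$$
which is a system in $W(x,u,z)$.

The constraints of this solution lie in the forest obtained from $\mathcal J$ by replacing $J$ with $J\setminus\{p\}$. By induction, there is a constrained solution $(\tilde u,\tilde a)$ in $W$ congruent to $(\hat u,a)$ modulo $(x)^c$. Then $\tilde y=(\tilde u,g(\tilde a,x_p))$ is as required.

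**(b) ⇒ (c).** Translate $y$ by $\hat y(0)$.

**(c) ⇒ (a).** We use the known device of encoding functional and differential equations by constraints [Be, Ro].

Suppose $\mathcal J$ is not a forest. After renumbering, it has members $J,J',J''$ whose intersections with $\{1,2\}$ are $\{1\}$, $\{2\}$ and $\{1,2\}$. Constrain $u$ by $J$, the unknowns $v,v_1$ by $J'$, and the $w_i$ by $J''$. The systems below involve only $x_1$ and $x_2$. So in any solution we may set the other variables to zero, and obtain $u=u(x_1)$, $v=v(x_2)$ and $v_1=v_1(x_2)$.

In case (E), consider
$$u-v-(x_1-x_2)v_1=(x_1-x_2)^2w_1,\qquad v=x_2+x_2^2v_1 .$$
This says that $u=f(x_1)$, $v=f(x_2)$ and $v_1=f'(x_2)$, where $f=t+t^2f'$. The unique such $f$ is $\sum_{j\ge1}(j-1)!\,t^j$, which diverges. So (c) fails.

In case (A), choose $r\ge2$ invertible in $k$, and consider
$$u-v=(x_1-x_2)w_1,\qquad u-(1-x_1)v=(x_1^r-x_2)w_2,\qquad u=1+x_1w_3 .$$
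This says that $u=f(x_1)$ and $v=f(x_2)$, where $f(0)=1$ and $f(t)=(1-t)f(t^r)$. The unique such $f$ is $\prod_{j\ge0}(1-t^{r^j})$.

Suppose $f$ is algebraic, with monic minimal polynomial $P(t,T)$ of degree $d$ over $k(t)$. Then $f(t^r)=f(t)/(1-t)$ also has degree $d$. Its minimal polynomial is therefore both $P(t^r,T)$ and $(1-t)^{-d}P(t,(1-t)T)$. So the nonzero rational function $N(t)=P(t,0)$ satisfies $N(t)=(1-t)^dN(t^r)$. Comparing orders at $t=1$ gives $d=0$, which is absurd. So (c) fails. ∎

**Proof of Corollary 2.** For $h\in\mathcal E(y)$, the condition $\hat\varphi(f)=h$ is equivalent to solvability of the nested linear equation
$$f(x)=h(y)+\sum_jq_j(y)\,l_j(x,y)+\sum_i\big(x_i-\varphi_i(y)\big)\,k_i(x,y).$$
Theorem 1 gives the assertion about the image.

For $h=0$, it shows that the elementary elements of $\ker\hat\varphi$ are dense in $\ker\hat\varphi$. Ideals of $\mathbb C[[x]]$ are closed, so these elements generate the kernel. They converge, so under the injectivity hypothesis they lie in $I$. Then $\ker\hat\varphi=I\,\mathbb C[[x]]$. ∎

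## 6. Two limits of the theorem

### 6.1. Primitives cannot be allowed

Here is a variant of Gabrielov's example. Consider the convergent series
$$h(y_1,y_2)=\int_0^{y_2}\frac{y_1e^s}{1-y_1s}\,ds .$$
We have $\int_0^zs^je^s\,ds=p_j(z)e^z-(-1)^jj!$, where $p_j$ is a polynomial of degree $j$. Hence $h=\hat f(y_1,y_1y_2,y_1e^{y_2})$, with
$$\hat f=\sum_{j\ge0}\Big(x_3\,x_1^j\,p_j(x_2/x_1)-(-1)^jj!\,x_1^{j+1}\Big).$$
This series diverges. It is the only preimage of $h$, as one sees by comparing powers of $y_1$ and using the algebraic independence of $y_2$ and $e^{y_2}$.

So no Weierstrass system of convergent series containing $e^t$ and $h$ has linear nested approximation. In particular, "elementary" cannot be replaced by "convergent Liouvillian" in Theorem 1.

### 6.2. Linear approximation does not imply non-linear approximation

The following shows that non-linear nested approximation cannot be added to the equivalent conditions of [CPR].

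**Proposition 12.** *Let $k=\overline{\mathbb Q}$ and $W(x)=\bigcup k_0[[x]]$, where $k_0$ runs over the number fields. This Weierstrass system has linear nested approximation, but not nested approximation.*

*Proof.* Given a linear system and a nested formal solution, choose $k_0$ containing the coefficients of the system and the coefficients of the solution in degrees below $c$. Apply a $k_0$-linear retraction $k\to k_0$ to the coefficients of the solution. This gives a nested solution in $W$, congruent to the given one modulo $(x)^c$.

For the second assertion, let $p_j$ be the $j$-th prime, put $\ell_j=x_2-jx_1$, and set
$$\hat u=\sum_{j\ge1}\sqrt{p_j}\;x_1\ell_1\cdots\ell_{j-1}.$$
Then $\pi_j(t)=\hat u(t,jt)$ is a polynomial with leading term $(j-1)!\sqrt{p_j}\,t^j$. Let $g_j(t,z)\in\mathbb Q[t,z]$ be the product of $z-\pi$ over the Galois conjugates $\pi$ of $\pi_j$. Put
$$G(t,s,z)=\sum_{j\ge1}\frac{t^jg_j(t,z)}{s-j}\in\mathbb Q[[t,s,z]].$$
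Consider the nested equation
$$G\big(x_1,x_3,u(x_1,x_2)\big)-v(x_1,x_2)=(x_2-x_1x_3)\,w(x_1,x_2,x_3).$$
For given $u,v$ with $u(0)=0$, it is solvable in $w$ exactly when
$$G(t,s,u(t,ts))=v(t,ts).\tag{6}$$

We can write $g_j(x_1,\hat u)=\ell_jh_j$ with $h_j\in k[[x_1,x_2]]$. Then $\hat u$ and $\hat v=\sum_jx_1^{j+1}h_j$ satisfy (6). So a nested formal solution exists.

Conversely, for any solution, (6) is an identity in $k(s)[[t]]$, and $u(t,ts)$ and $v(t,ts)$ lie in $k[s][[t]]$. Taking residues at $s=j$ gives $g_j(t,u(t,jt))=0$. So $u(t,jt)$ is a conjugate of $\pi_j$. The field generated by the coefficients of $u$ therefore contains every $\sqrt{p_j}$, and $u\notin W(x_1,x_2)$. ∎
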